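\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\diam}{diam}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\U}{\mathbf u}
\newcommand{\DD}{\mathbf D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}

\title[Well-posedness without molecular diffusion]{Well-posedness of planar
miscible displacement with zero molecular diffusion and point wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

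\begin{document}

\begin{abstract}
We prove uniqueness and regularity for Peaceman's model of miscible
displacement in a planar reservoir with finitely many point wells, the full
velocity-dependent dispersion tensor, any mobility ratio and no molecular
diffusion. For every schedule of nonvanishing well rates there is exactly one
entropy solution, and it is H\"older continuous, at least until two stagnation
points collide. For an open and dense set of schedules this holds on the whole
time interval. The Darcy velocity converges at first order as the molecular
diffusion vanishes. The equation degenerates at the stagnation points, which
are unknown, may have any order and may move discontinuously. We control them
by a nonlinear De Giorgi argument and by a logarithmic bound for
time-dependent polynomial weights.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
A solvent of concentration $c$ displaces a resident fluid from a reservoir
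$\Omega\subset\RR^2$. The flow is driven by wells at points $x_1,\dots,x_N$
with rates $q_j(t)$, positive for injection. In Peaceman's model \cite{pe66},
the pressure $p$, the Darcy velocity $\U$ and $c$ satisfy on $\Omega\times(0,T)$
\begin{subequations}\label{eq:model}
\begin{gather}
\U=-\frac{K}{\mu(c)}\nabla p,\qquad \dive\U=\sum_jq_j\delta_{x_j},\qquad
\int_\Omega p=0,\label{eq:darcy}\\
\Phi\partial_tc-\dive(\DD\nabla c-c\U)+\sum_jq_j^-c\,\delta_{x_j}
=\sum_jq_j^+\hat c_j\delta_{x_j},\qquad c(0)=c_0,\\
\DD=\Phi\Big(d_m\mathbf I+d_t|\U|\mathbf I+(d_l-d_t)\frac{\U\otimes\U}{|\U|}\Big),
\end{gather}
\end{subequations}
with $\U\cdot\mathbf n=\DD\nabla c\cdot\mathbf n=0$ on $\partial\Omega$. Here
$K$ is the permeability, $\Phi$ the porosity, $\mu$ the viscosity and
$\hat c_j$ the injected concentration. The constants $d_l$ and $d_t$ are the
dispersivities, and $d_m$ is the molecular diffusion.

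\subsection{Principal contributions}
For $d_m>0$ and distributed wells, weak solutions were constructed by Feng
\cite{fe95} and by Chen and Ewing \cite{ce99}. Wells given by measures were
treated by Fabrie and Gallou\"et \cite{fg00} for bounded $\DD$, and by Droniou
and Talbot \cite{dt14} for the tensor above. Amirat and Ziani \cite{az04} let
$d_m\to0$ for distributed wells. The closest work to ours is that of Droniou
and Talbot \cite{dt18}, who obtain existence with $d_m=0$ and measure wells
together. These limits are taken along subsequences and come with no rate.

Uniqueness is known for solutions that are assumed to be regular \cite{fe95},
and is recorded in \cite{dt18} as open for weak solutions, even when $d_m>0$.
For $d_m>0$ and no singular wells, Xu proves partial regularity \cite{xu22}
and, for a related planar model with constant viscosity, global regularity
\cite{xu19}. We know of no published uniqueness or continuity theorem for
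$d_m=0$.

Theorem \ref{th:main} gives both, with no smallness condition on the data or
on the mobility ratio. The solution is unique and regular at least up to the
first collision of stagnation points, and globally for an open dense set of
well schedules. The theorem also shows that neglecting $d_m$, as is often done
in simulations, changes the velocity by $O(d_m)$.

Some questions remain open. We do not prove that the solution stays regular
through a collision for \emph{every} schedule. Unlike \cite{dt18}, we treat
neither dimension three nor anisotropic or discontinuous media. Finally,
uniqueness is proved among entropy solutions, which form a smaller class than
the weak solutions of \cite{dt18}.

\subsection{Why are stagnation points the difficulty?}
When $d_m=0$ the ellipticity of $\DD$ is $|\U|$, and topology forces $\U$ to
vanish somewhere. Near a multiple zero $1/|\U|$ is not integrable, so the
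theory of parabolic equations with Muckenhoupt weights \cite{cs84,gw91} does
not apply. Until $c$ is known to be continuous, $|\U|$ may also be very small
where $\U$ has no topological zero, and shield a spike of concentration there.
We exclude this through the coupling. After enough dispersion $c$ is almost
constant in measure at some time (Lemma \ref{lem:flat}). This makes $\U$
almost harmonic, which removes the shield (Lemma \ref{lem:spike}).

For uniqueness we need gradient estimates with no information on how the zeros
move. Their source is that $|\U|$ is comparable to the modulus of a polynomial
of bounded degree (Lemma \ref{lem:log}).

We use De Giorgi's iteration with intrinsic time scales, as in DiBenedetto
\cite{di93}, and the quasiregular description of critical points of
Alessandrini and Magnanini \cite{am94}. Poincar\'e inequalities for weights
built from quasiregular maps go back to Heinonen and Koskela \cite{hk95}.

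\section{Assumptions and main result}

\subsection{Assumptions on the data}
We assume throughout that
\begin{equation}\label{hyp}
\begin{gathered}
\Omega\subset\RR^2\text{ is a smooth bounded domain, }
x_1,\dots,x_N\in\Omega\text{ are distinct, }N\ge2,\\
K,\Phi\in C^{0,1}(\overline\Omega)\text{ and }\mu\in C^{1,1}([0,1])
\text{ are positive},\qquad d_l,d_t>0,\\
\hat c_j\in L^\infty(0,T;[0,1]),\qquad
c_0\in W^{1,a_0}(\Omega;[0,1])\text{ for some }a_0>2 .
\end{gathered}
\end{equation}
The \emph{schedule} $q$ belongs to
\[
\cQ=\Big\{q\in L^\infty(0,T)^N:\ \sum_jq_j=0,\quad
\operatorname{ess\,inf}|q_j|>0\text{ for all }j\Big\},
\]
which carries the $L^\infty$ topology. Rates may jump and change sign.

The letters $C$ and $\kappa$ denote large and small positive constants, and
$\simeq$ means equality up to such factors. They may depend on the data in
\eqref{hyp}, on $T$ and on upper and lower bounds for the $|q_j|$, but never on
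$d_m$.

\subsection{Stagnation points and entropy solutions}\label{ssec:stag}
Let $\Sigma$ be the closed Riemann surface obtained by gluing $\overline\Omega$
to its mirror image. If $\partial\Omega$ has $g+1$ components, then $\Sigma$
has genus $g$. We extend all scalars evenly. The boundary conditions
disappear, and $j$ now runs over $2N$ wells.

Fix a finite atlas of conformal coordinate discs, each nearly isometric. Local
statements are made in one chart, for discs $B_r=B_r(x)$ that lie well inside
it and have radius at most a small constant $r_0$. In a chart,
\eqref{eq:darcy} keeps its form and $v=c$ solves, with $\hat v_j=\hat c_j$,
\begin{equation}\label{eq:lin}
\phi\,\partial_tv+\U\cdot\nabla v-\dive(\DD\nabla v)
=\sum_jq_j^+\big(\hat v_j-v(x_j)\big)\delta_{x_j}.
\end{equation}
Here $\phi$ is $\Phi$ times the square of the conformal factor, and $d_l,d_t$
are divided by that factor, which is positive and Lipschitz. Thus $\DD$ is
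Lipschitz in $\U$, and
\[
\DD\simeq w\mathbf I,\qquad w:=d_m+|\U|.
\]

Fix a time and a measurable $c$ with values in $[0,1]$. Then \eqref{eq:darcy}
has a unique solution in $\bigcap_{s<2}W^{1,s}$, with bounds independent of $c$
\cite{fg00}. Let $\lambda=K/\mu(c)$, define locally $\psi$ by
$\nabla\psi=\lambda(-\partial_2p,\partial_1p)$, and take a constant
$\bar\lambda\simeq1$. The \emph{potential} $F=\bar\lambda p+i\psi$ satisfies
\begin{equation}\label{eq:belt}
|F_{\bar z}|=\frac{|\lambda-\bar\lambda|}{\lambda+\bar\lambda}\,|F_z|,
\end{equation}
so it is quasiregular. In each chart $F=h\circ\Theta$, where $\Theta$ is a
normalised quasiconformal homeomorphism of $\CC$ and $h$ is holomorphic away
from the wells \cite[Chapter 5]{aim}. At a well $p$ grows more slowly than any
power, so $h'$ has a simple pole of residue $-q_j/2\pi$.

The \emph{stagnation points} $z_i$ are the critical points of $F$, that is, the
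zeros of $h'\circ\Theta$ repeated according to multiplicity. They do not depend
on $\bar\lambda$. In the complex structure defined by the maps $\Theta$,
$\mathrm dF$ is a meromorphic differential, so there are $2g-2+2N$ of them. Set
\[
\sep(c,q)=\min_{i\ne i'}|z_i-z_{i'}|.
\]
A stagnation point that reaches $\partial\Omega$ from inside collides with its
mirror image.

Let $V_t$ be the completion of the Lipschitz functions for
$\int w(\cdot,t)(f^2+|\nabla f|^2)$. By Lemma \ref{lem:weight} below, $w$ is an
admissible weight in the sense of \cite{hkm}, so gradients are well defined in
$V_t$ and obey the chain rule. Values at the wells are continuous on $V_t$,
because
\begin{equation}\label{eq:trace}
q_jf(x_j)=-\int\U\cdot\nabla f\qquad\text{for $f$ supported near $x_j$.}
\end{equation}

\begin{definition}
A \emph{solution of \eqref{eq:lin}} on a closed interval $I$ is a bounded
$v\in C(I;L^2)$ such that $v(t)\in V_t$ for a.e.\ $t$,
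$\iint w|\nabla v|^2<\infty$, and for all convex $\Psi\in C^2$, in the sense of
distributions,
\begin{multline}\label{eq:ent}
\phi\,\partial_t\Psi(v)+\U\cdot\nabla\Psi(v)-\dive(\DD\nabla\Psi(v))
+\Psi''(v)\DD\nabla v\cdot\nabla v\\
\le\sum_jq_j^+\Psi'(v(x_j))\big(\hat v_j-v(x_j)\big)\delta_{x_j}.
\end{multline}
An \emph{entropy solution} of \eqref{eq:model} on $[0,T']$ is a function $c$
with values in $[0,1]$ and $c(0)=c_0$ that solves \eqref{eq:lin} with
$\hat v_j=\hat c_j$ and with its own velocity \eqref{eq:darcy}. It is
\emph{regular} if $c\in L^\infty(0,T';W^{1,a})$ for some $a>2$.
\end{definition}

Affine $\Psi$ give the weak formulation used in \cite{dt18}, with the
concentration at a well equal to the trace of $c$.

\subsection{Main result}

\begin{theorem}\label{th:main}
Assume \eqref{hyp}, and let $d_m\in[0,1]$ and $q\in\cQ$.
\begin{enumerate}[\rm(i)]
\item There is a regular solution on an interval $[0,T_0]$, with $T_0>0$
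independent of $d_m$. A regular solution on $[0,T']$ is H\"older continuous on
$\overline\Omega\times[0,T']$ and is the only entropy solution on $[0,T']$.
\item Either there is a regular solution on $[0,T]$, or the maximal one lives
on an interval $[0,T^*)$ and
$\operatorname{ess\,liminf}_{t\uparrow T^*}\sep(c(t),q(t))=0$.
\item The schedules for which there is a regular solution on $[0,T]$ form an
open and dense subset of $\cQ$. This subset is all of $\cQ$ if $N=2$.
\item Let $(\U,c)$ be a regular solution on $[0,T']$ with $d_m=0$. For small
$\eps$, the solution $(\U_\eps,c_\eps)$ with $d_m=\eps$ is regular on $[0,T']$.
Moreover $c_\eps\to c$ uniformly and, for every $b<\infty$,
\[
\int_0^{T'}\Big(\|\U_\eps-\U\|_{L^b}
+\big\|\min(1,|\U|)(c_\eps-c)\big\|_{L^\infty}\Big)\ud t=O(\eps).
\]
\end{enumerate}
\end{theorem}

Parts (i) and (iv) allow stagnation points of any order.

\section{The linear equation and associated estimates}\label{sec:lin}

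In this section $\U$ is the velocity generated by some $c$ with values in
$[0,1]$, $d_m\in[0,2]$, and $v$ is a solution of \eqref{eq:lin}.

\subsection{The weight}
Write $w(E)=\int_Ew$, $w_r=w_r(x,t)=\fint_{B_r(x)}w$ and
$\langle f\rangle_B=w(B)^{-1}\int_Bwf$. The next two lemmas are proved in
Appendix \ref{app:A}.

\begin{lemma}\label{lem:weight}
At a fixed time, stagnation points stay at distance at least $4r_0$ from the
wells, and the following hold for $B=B_r(x)$ and $E\subset B$.
\begin{enumerate}[\rm(a)]
\item $w_{2r}\le Cw_r$, $w_r\le C/r$ and
\begin{equation}\label{eq:Ainf}
\kappa(|E|/|B|)^C\le w(E)/w(B)\le C(|E|/|B|)^\kappa .
\end{equation}
\item For some $\chi>1$, if $f_B$ is a Lebesgue median of $f$ on $B$, then
\begin{equation}\label{eq:poin}
\langle|f-f_B|^{2\chi}\rangle_B^{1/\chi}\le Cr^2\langle|\nabla f|^2\rangle_B .
\end{equation}
If $f$ vanishes outside $B$, then
\begin{equation}\label{eq:FK}
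\int_Ewf^2\le Cr^2(|E|/|B|)^\kappa\int w|\nabla f|^2 .
\end{equation}
\item There are $\vartheta,\eps_0\in(0,\frac13)$ such that, if $B$ contains at
most one stagnation point and $\fint_B|c-l|\le\eps_0$ for some constant $l$,
then $w_{\vartheta r}\ge\vartheta^{3/2}w_r$.
\item If $\int_r^{r_0}\osc_{B_\rho}c\,\frac{\mathrm d\rho}{\rho}\le M$ then,
with constants depending on $M$,
\begin{equation}\label{eq:poly}
\fint_B|\U|\simeq\prod_i(r+|x-z_i|)\Big/\prod_j(r+|x-x_j|).
\end{equation}
\end{enumerate}
\end{lemma}

If $c$ is H\"older continuous, then $\U$ is continuous away from the wells and
\eqref{eq:poly} holds pointwise with $r=0$. In particular $w\simeq|x-x_j|^{-1}$
in each of the discs forming $Z:=\bigcup_jB_{r_0}(x_j)$.

\begin{lemma}\label{lem:log}
Let $c(t)$ be bounded in $C^\beta$ for $t\in[s,s']$, and let $E$ be a compact
set containing no well. With $C$ depending on $E$ and on this bound,
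\[
\int_s^{s'}\sup_{x\in E}\frac{w(x,t)}{\delta+\int_s^tw(x,\sigma)\ud\sigma}\ud t
\le C\log(2+1/\delta)\qquad\text{for all }\delta>0.
\]
The same holds with time reversed.
\end{lemma}

The natural measure of a time interval $I$ at scale $r$ is its \emph{age}
\[
A_r(I)=r^{-2}\int_Iw_r(x,t)\ud t .
\]
Call $t$ \emph{degenerate} for $B_r(x)$ if this disc contains at least two
stagnation points and $\fint_{B_r}|\U|>d_m$. Let $A_r^*(I)$ be the contribution
of the degenerate times to $A_r(I)$. If the hypothesis of (d) holds for all
$t\in I$, then $w_r\le Cr^2$ at degenerate times, so
\begin{equation}\label{eq:star}
A_r^*(I)\le C(M)\,|I|.
\end{equation}

\subsection{Decay of oscillation}
In a cylinder containing a well $x_j$, let $S$ be a bound for
$|\hat v_j-v(x_j)|$; otherwise let $S=0$. Test \eqref{eq:ent} with the square
of a cutoff $\eta(x)$, rewrite the source by \eqref{eq:trace}, and use Young's
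inequality. This gives
\begin{multline}\label{eq:E}
\frac{\mathrm d}{\mathrm dt}\int\phi\Psi(v)\eta^2
+\kappa\int w\Psi''(v)|\nabla v|^2\eta^2\\
\le C\int w\frac{\Psi'(v)^2}{\Psi''(v)}(\eta^2+|\nabla\eta|^2)
+CS^2\int w\Psi''(v)\eta^2 .
\end{multline}
This is the only property of $v$ used in this subsection. It is preserved by
affine changes of $v$, with $S$ rescaled. By approximation it applies to
$(v-l)_\pm^2$ and, for $L\ge1$, to
\[
\Psi_L(y)=(1-y)^{-1/L}\quad(y\le0),\qquad \Psi_L(y)=1+(y+y^2)/L\quad(y\ge0).
\]
Note that $\Psi_L''\le2/L$ and $\Psi_L'^2/\Psi_L''\le C(1+y_+^2)/L$.

\begin{lemma}\label{lem:prop}
Let $I=[s,t]$, $v\le M$ on $B_r\times I$ and $v(s)\le M-\omega$ on $B_r$.
\begin{enumerate}[\rm(a)]
\item There is $\eps_1>0$ such that, if $A_r(I)\le\eps_1$ and $Sr\le\omega$,
then $v\le M-\frac34\omega$ on $B_{r/2}\times I$.
\item For every $H$ there is $\eps>0$ such that, if $A_r(I)\le H$ and
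$Sr\le\eps\omega$, then $v\le M-\frac34\eps\omega$ on $B_{r/4}\times I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalise $M=\omega=1$. Let $g_n=(v-\frac14(1-2^{-n}))_+$, let $B^n$ have
radius $\frac r2(1+2^{-n})$, and let $\eta_n$ be a cutoff between $B^{n+1}$ and
$B^n$. Set $E_n=B^n\cap\{g_n>0\}$ and $X_n=r^{-4}\int_Iw(E_n)$. By
\eqref{eq:E},
\[
\sup_I\int(g_n\eta_n)^2+\iint w|\nabla(g_n\eta_n)|^2\le C^{n+1}r^2X_n .
\]
Since $g_n\eta_n\ge2^{-n-3}$ on $E_{n+1}$, we get $|E_{n+1}|\le C^{n+1}r^2X_n$
and then, by \eqref{eq:FK}, $X_{n+1}\le C^{n+1}X_n^{1+\kappa}$. So the
conclusion of (a) holds whenever $X_0$ is small, and $X_0\le\pi A_r(I)$.

For (b), use \eqref{eq:E} with $\Psi_L((v-1)/\eps)$. At every time in $I$,
\[
|B_{r/2}\cap\{v>1-\eps\}|\le C(\eps^{1/L}+H/L)r^2 .
\]
Choose $L$ large and then $\eps$ small. By \eqref{eq:Ainf}, the quantity $X_0$
associated with the radius $r/2$ and with $\omega=\eps$ is small.
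\end{proof}

\begin{lemma}\label{lem:flat}
For every $\eps>0$ there are an integer $\Lambda\ge1/\eps$ and $H_1\ge1$ with
the following property. Suppose that $0\le v\le1$ on $B_r\times I$,
$\Lambda Sr\le1$ and $A_r(I)\ge H_1$. Then there are $\rho=8^{-i}r$ with
$1\le i\le\Lambda$, an interval $J\subset I$ and $l\in[0,1]$ such that
\begin{equation}\label{eq:flat}
A_\rho(J)=1,\qquad\int_J\int_{B_\rho}w|v-l|\le\eps\rho^4 .
\end{equation}
\end{lemma}

\begin{proof}
Here $C$ and $\kappa$ depend on neither $\Lambda$ nor $L$.

\emph{Step 1: choice of $\rho$ and $J$.}
Let $m(\rho)=\int_I\int_{B_\rho}we^{\Lambda v}$. By doubling,
$m(8^{-\Lambda}r)\ge C^{-\Lambda}m(r)$, so $m(8\rho)\le Cm(\rho)$ for one of
the admissible radii. If $H_1$ is large, then $m(\rho)\ge\pi\rho^4A_\rho(I)$ is
much larger than $e^\Lambda\rho^4$. Hence \eqref{eq:E} with
$\Psi=e^{\Lambda v}$ gives
\[
\int_I\int_{B_{4\rho}}w\big(e^{\Lambda v}+\rho^2|\nabla e^{\Lambda v/2}|^2\big)
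\le Cm(\rho).
\]
Cut $I$, from the right, into intervals of age one at radius $\rho$ and a
remainder. The three earliest pieces contribute less than $m(\rho)/2$ to
$m(\rho)$. So there are consecutive intervals $J_1,J_2,J_3$ of age one and
$l\in[0,1]$ such that $Y=\Lambda(v-l)$ satisfies
\begin{equation}\label{eq:Y}
\int_{J_3}\int_{B_\rho}we^Y=\pi\rho^4,\qquad
\int_{J_1\cup J_2\cup J_3}\int_{B_{4\rho}}w\big(e^Y+\rho^2|\nabla e^{Y/2}|^2\big)
\le C\rho^4 .
\end{equation}
We take $J=J_2$.

\emph{Step 2: two distinguished times.}
By \eqref{eq:Y} there is $t_3\in J_3$ at which
$\langle e^Y\rangle_{B_\rho}\ge\frac14$ and
$\rho^2\langle|\nabla e^{Y/2}|^2\rangle_{B_\rho}\le C\langle e^Y\rangle_{B_\rho}$.
By \eqref{eq:poin},
$\langle e^{\chi Y}\rangle_{B_\rho}^{1/\chi}\le C\langle e^Y\rangle_{B_\rho}$
at that time. H\"older's inequality and \eqref{eq:Ainf} then give
\begin{equation}\label{eq:t3}
|B_\rho\cap\{e^{Y(t_3)}\ge\tfrac18\}|\ge\kappa\rho^2,\qquad\text{so}\qquad
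\fint_{B_\rho}\Psi_L(Y(t_3))\ge\kappa .
\end{equation}
Chebyshev's inequality and \eqref{eq:Ainf} give, on any disc,
\begin{equation}\label{eq:Y2}
\fint_BY_+^2\le C\log^2(2+\langle e^Y\rangle_B).
\end{equation}
So there is $t_1\in J_1$ with $\fint_{B_{4\rho}}\Psi_L(Y(t_1))\le C$.

\emph{Step 3: conclusion.}
Apply \eqref{eq:E} to $\Psi_L(Y)$. By \eqref{eq:Y}, the time integral of the
right-hand side is at most $C\rho^2/L$. Starting from $t_1$, we find that
$f=\min(\Psi_L(Y),1)$ satisfies
$\int_J\int_{B_{2\rho}}w|\nabla f|^2\le C\rho^2/L$. Hence, for $t\in J$ outside
a set of age $CL^{-1/2}$,
\[
\rho^2\langle|\nabla f|^2\rangle_{B_{2\rho}}\le L^{-1/2},\qquad
\langle e^Y\rangle_{B_{2\rho}}\le L^{1/2}.
\]
For such a $t$, integrate \eqref{eq:E} from $t$ to $t_3$, with a cutoff between
$B_\rho$ and $B_{2\rho}$. For large $L$, \eqref{eq:t3} and \eqref{eq:Y2} give
$\fint_{B_{2\rho}}f(t)\ge\kappa$. By \eqref{eq:poin} and \eqref{eq:Ainf}, $f(t)$
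is close in measure to its median, which is therefore at least $\kappa/2$.

It follows that $f\ge\kappa/4$ and $Y\le L$, and so $|Y|\le C^L$, outside a
subset of $B_\rho\times J$ whose $w$-measure is $o(1)\rho^4$ as $L\to\infty$.
Choose $L$, then $\Lambda$, then $H_1$.
\end{proof}

The next lemma uses the coupling, through the following alternative on a
cylinder $B\times I$:
\begin{equation}\label{eq:link}
c=\alpha v+\alpha'\text{ with constants }|\alpha|\le1,\ \alpha',
\qquad\text{or}\qquad\sup_{t\in I}\osc_Bc(t)\le\eps_0 .
\end{equation}

\begin{lemma}\label{lem:spike}
There is $\eps_2>0$ with the following property. Suppose that $0\le v\le1$ and
\eqref{eq:link} hold on $B_\rho\times J$, that \eqref{eq:flat} holds with
$\eps=\eps_2$, that $S\rho\le\eps_2$ and that $A_\rho^*(J)\le\frac12$. Then for
some $t_1\in J$,
\[
\osc_{B_{\rho/2}}v(t_1)\le\tfrac13,\qquad
A_r([t_1,\sup J])\ge\kappa(\rho/r)^{1/2}\quad\text{for all }r\le\rho .
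\]
\end{lemma}

\begin{proof}
Let $\tau(t)$ be the age, for $B_\rho$, of the nondegenerate times of $J$
before $t$. Choose $s_n$ and $t_1$ with $\tau(s_n)=\frac14-\frac1{8n}$ and
$\tau(t_1)=\frac14$. Fix $y\in B_{\rho/2}$ as the centre of the smaller discs.
For a large $\Gamma$ set
\[
r_n=\vartheta^n\rho/4,\qquad k_n=\tfrac{\eps_0}2\big(1-\tfrac1{2n}\big),\qquad
a_n=\tfrac{\eps_0}2n^{-\Gamma}.
\]
We prove by induction that
\begin{equation}\label{eq:ind}
|B_{r_n}(y)\cap\{|v(t)-l|>k_n\}|\le a_nr_n^2\qquad\text{for }t\in J,\ t\ge s_n .
\end{equation}

\emph{Step 1: the first scales.}
At some time before $s_1$ we have $\langle|v-l|\rangle_{B_\rho}\le C\eps_2$. By
\eqref{eq:Ainf} and \eqref{eq:E}, $\fint_{B_{3\rho/4}}(v-l)^2\le C\eps_2^\kappa$
at all later times of $J$. Given $n_0$, this proves \eqref{eq:ind} for
$n\le n_0$ if $\eps_2$ is small.

\emph{Step 2: the small scales age quickly.}
Suppose that \eqref{eq:ind} holds up to rank $n\ge n_0$. Then \eqref{eq:link}
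and Lemma \ref{lem:weight}(c) give
\begin{equation}\label{eq:fast}
w_{r_n}(y,t)\ge\kappa\vartheta^{3n/2}w_\rho\qquad
\text{at nondegenerate times }t\ge s_n .
\end{equation}
(If $\fint_{B_\rho}|\U|\le d_m$, this is trivial.) So
$A_{r_n}([s_n,s_{n+1}])\ge\kappa n^{-2}\vartheta^{-n/2}$. Write $a=a_n$, and let
$L$ be a large constant. If $n_0$ is large, then $S^2r_n^2a^{-L}\le a^2$, and
every $t\ge s_{n+1}$ is the right endpoint of an interval $J'\subset[s_n,t]$
with $A_{r_n}(J')=a^{-L}$.

\emph{Step 3: the induction.}
Let $g=(\pm(v-l)-k_n)_+$ and $m(\xi)=r_n^{-4}\int_{J'}\int_{B_{\xi r_n}}wg^2$.
By \eqref{eq:FK}, \eqref{eq:ind} and \eqref{eq:E},
\[
m(\xi')\le Ca^\kappa\big((\xi-\xi')^{-2}m(\xi)+a\big),\qquad
\tfrac34\le\xi'<\xi\le1 .
\]
Starting from $m(1)\le\pi a^{-L}$, finitely many iterations give
$m(\frac34)\le C_La^{1+\kappa}$. So $\langle g^2\rangle_{B_{3r_n/4}}\le C_La^L$
at some time of $J'$. By \eqref{eq:Ainf}, the Lebesgue mean of $g^2$ at that
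time is at most $C_La^2$ if $L$ is large. Integrating \eqref{eq:E} from there
gives $\fint_{B_{r_n/2}}g(t)^2\le C_La^{1+\kappa}$.

The left-hand side of \eqref{eq:ind} at rank $n+1$ is thus at most
$C_Ln^4a_n^{1+\kappa}r_{n+1}^2$. This closes the induction if $\Gamma\kappa>4$
and $n_0$ is large.

At every Lebesgue point $y$ we obtain $|v(y,t_1)-l|\le\eps_0/2\le\frac16$. The
bound on the age follows from \eqref{eq:fast} and doubling.
\end{proof}

\begin{proposition}\label{prop:hold}
For every integer $M_0\ge1$ there is $H$ with the following property. Let
$\rho\le r$, $I=[s,t]$ and $\osc_{B_r\times I}v+Sr\le\omega$. For each
$r'\in[\rho,r]$ suppose that $A^*_{r'}(I)\le M_0$ and, if $A_{r'}(I)\ge H$, that
either $v=c$ and $S\le1$, or $\sup_I\osc_{B_{r'}}c\le\eps_0$. Assume one of
\begin{enumerate}[\rm(I)]
\item $A_r(I)\ge H$;
\item $\osc_{B_{r'}}v(s)\le\omega(r'/r)^{\beta_0}$ for all $r'\le r$, where
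$\beta_0>0$.
\end{enumerate}
Then, with $C,\kappa,\beta>0$ depending on $M_0$ and $\beta_0$,
\begin{equation}\label{eq:hold}
\osc_{B_\rho\times J}v\le C\omega(\rho/r)^\beta
\end{equation}
for all $J=[s',t]\subset I$ with $A_\rho(J)\le\kappa$. In case {\rm(II)} this
holds for every interval $J\subset I$ with $A_\rho(J)\le2H$.
\end{proposition}

\begin{proof}
Take $\Lambda,H_1$ from Lemma \ref{lem:flat} with $\eps=\eps_2$, and set
$H=2\Lambda M_0H_1$. We may assume that $\Lambda r_0\le1$.

\emph{Step 1: intervals of age $H$.}
We claim that there is $\theta>0$ such that, if $\rho\le\theta r'$, $r'\le r$
and $I'\subset I$ ends at $t$ with $A_{r'}(I')=H$, then some $I''\subset I'$
ending at $t$ satisfies
\[
A_{\theta r'}(I'')=H,\qquad
\osc_{B_{\theta r'}\times I''}v\le(1-\kappa)\osc_{B_{r'}\times I'}v+CSr' .
\]
Cut $I'$ into $2\Lambda M_0$ pieces of age $H_1$. On one of them,
$\sum_{i=1}^\Lambda A^*_{8^{-i}r'}\le\frac12$. Normalise $v$ by subtracting its
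infimum and dividing by $\omega'=\max(\osc_{B_{r'}\times I'}v,\Lambda Sr')$.
If $v=c$ then $\omega'\le1$, so \eqref{eq:link} holds in both cases.

Lemmas \ref{lem:flat} and \ref{lem:spike} give $\rho'\ge8^{-\Lambda}r'$ and
$t_1$ with $\osc_{B_{\rho'/2}}v(t_1)\le\omega'/3$ in the original variable.
They also give $A_{\theta r'}([t_1,t])\ge H$ for a fixed
$\theta\le8^{-\Lambda-1}$. If $\osc v\le CSr'$, the claim follows. Otherwise
$\omega'=\osc v$, and on $B_{\rho'/2}$ the function $v(t_1)$ stays at distance
$\omega'/3$ from either the supremum or the infimum of $v$. Since
$A_{\rho'/2}(I')\le CH$, Lemma \ref{lem:prop}(b) applied to $\pm v$ concludes.

\emph{Step 2: iteration.}
In case (I), iterate Step 1. In case (II), as long as $A_{r'}(I)<H$, Lemma
\ref{lem:prop}(b) gives in the same way
\[
\osc_{B_{r'/4}\times I}v\le(1-\kappa)\osc_{B_{r'}\times I}v
+C\osc_{B_{r'}}v(s)+CSr' .
\]
Once the age reaches $H$, switch to Step 1. We arrive at a radius $r'\ge\rho$
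comparable to $\rho$, and at an interval that is either $I$ or has age $H$.
By doubling it contains $J$. For the last assertion, cut $J$ into boundedly
many pieces and vary $t$.
\end{proof}

Since $w_\rho\le C/\rho$, \eqref{eq:hold} also gives H\"older continuity in time.

\subsection{Gradient estimates}
Suppose now that $c(t)$ is bounded in $C^\beta$ for $t\in[0,T']$, and let the
constants depend on this bound. By \eqref{eq:star}, Proposition \ref{prop:hold}
applies to every solution $v$ at all radii below some $r_1>0$, with fixed $M_0$
and $H$. Given $[s,t]$ and a centre $y$, let $J_r$ be the largest interval
$[s',t]\subset[s,t]$ with $A_r(J_r)\le2H$.

\begin{proposition}\label{prop:grad}
Let $1\le m<2$ and $[s,t]\subset[0,T']$. There is a dyadic radius
$\varrho(y)\le r_1$, independent of $v$ and with $\|1/\varrho\|_{L^m}\le C_m$,
such that for dyadic $r\le\varrho(y)$ and discs centred at $y$,
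\[
\sup_{\rho\le r}\frac{\osc_{B_\rho}v(t)}\rho\le
C_m\Big(\frac{\osc_{B_r\times J_r}v}r+S+L\Big),\qquad
L:=\sup_{\rho\le r}\frac{\osc_{B_\rho}v(s)}\rho .
\]
\end{proposition}

\begin{proof}
Let $\eps=(2-m)/5$, and decrease $r_1$ as needed. Call a time $\sigma$
\emph{exceptional} for $(y,r)$ if $B_{r^{1-\eps}}(y)$ contains a well or a
stagnation point. At the other times, \eqref{eq:poly} and Schauder estimates
give
\begin{equation}\label{eq:sch}
\osc_{B_r}w+\osc_{B_r}(\DD/\phi)\le Cr^{\eps\beta}w(y,\sigma).
\end{equation}

\emph{Step 1: definition of $\varrho$.}
Let $b_r(y)$ be the contribution of the exceptional times to $A_r(J_r)$. In $Z$
it vanishes outside a set of measure $Cr^{2-2\eps}$. Let $k(\sigma)$ be the
supremum in the time-reversed Lemma \ref{lem:log}, with final time $t$ and
$\delta=r^2$. For $y\notin Z$ and $\sigma\in J_r$,
\[
w_r(y,\sigma)\le k(\sigma)\Big(r^2+\int_\sigma^tw_r(y,\cdot)\Big)
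\le(1+2H)r^2k(\sigma).
\]
Each time is exceptional only for $y$ in a set of measure $Cr^{2-2\eps}$. Hence
$\int b_r\le Cr^{2-2\eps}\log(1/r)$ and $|\{b_r>r^\eps\}|\le Cr^{2-4\eps}$.

Let $\varrho(y)$ be the largest dyadic radius below $r_1$ such that
$b_r(y)\le r^\eps$ for all dyadic $r\le\varrho(y)$. Then
$|\{\varrho\le r\}|\le Cr^{2-4\eps}$, which gives the $L^m$ bound.

\emph{Step 2: scales of small age.}
Let $\omega(r)=\sup_{B_r\times[s,t]}|v-v(y,s)|$. While $A_r([s,t])\le\eps_1$,
Lemma \ref{lem:prop}(a) gives $\omega(r/2)\le\omega(r)/4+r(S+L)$, so
$\omega(r)/r$ stays bounded as required.

Once $A_r(J_r)>\eps_1$, \eqref{eq:sch} and $b_r\le r^\eps$ give
$A_{r/2}(J_r)\ge3A_r(J_r)$. After boundedly many halvings we therefore have
$A_r(J_r)=2H$, and this persists at all smaller dyadic radii, with nested
intervals. These discs contain no well. It remains to treat such radii.

\emph{Step 3: freezing the coefficients.}
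Let $\omega=\osc_{B_r\times J_r}v$, and let $J'$ be the later half of $J_r$ in
age. Let $\bar\DD(\sigma)$ be $(\DD/\phi)(y,\sigma)$ at non-exceptional times
and $0$ at the others. Let $v_\delta$ be the mollification of $v$ in space at
scale $\delta r$. Case (I) of Proposition \ref{prop:hold}, on discs of radius
$r/4$, gives $|v-v_\delta|\le C\delta^\kappa\omega$ on $B_{r/2}\times J'$.

Divide \eqref{eq:lin} by $\phi$ and mollify. In $B_{r/2}$, the function
$e=\partial_tv_\delta-\dive(\bar\DD\nabla v_\delta)$ satisfies
\[
\int_{J'}\|e\|_\infty\le\frac C{(\delta r)^3}\int_{J'}\int_{B_{3r/4}}
\big(|\DD/\phi-\bar\DD|+rw\big)|\nabla v|\le C\delta^{-3}r^\kappa\omega .
\]
The last bound uses the Cauchy--Schwarz inequality, \eqref{eq:sch},
$b_r\le r^\eps$ and the estimate $\iint w|\nabla v|^2\le Cr^2\omega^2$ from
\eqref{eq:E}. Subtract from $v_\delta$ the Duhamel integral of
$e\mathbf 1_{B_{r/2}}$ for the frozen equation in the plane, and take $\delta$
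to be a small power of $r$. We get a solution $\bar v$ of
$\partial_t\bar v=\dive(\bar\DD\nabla\bar v)$ on $B_{r/2}\times J'$ with
$|v-\bar v|\le Cr^\kappa\omega$.

In the time variable $\int\operatorname{tr}\bar\DD$ this equation is uniformly
parabolic, with coefficients independent of space. In that variable $J'$ has
length comparable to $r^2$, and $J_{\theta r}$ has length at most
$C\theta^2r^2$. Let $E(r)$ be the uniform distance on $B_r\times J_r$ from $v$
to the affine functions of $x$, and $G(r)$ the slope of a best approximation.
Interior estimates for $\bar v$ give
\begin{gather*}
E(\theta r)\le C\theta^2E(r)+Cr^\kappa\big(E(r)+rG(r)\big),\\
G(\theta r)\le G(r)+CE(r)/(\theta r).
\end{gather*}
Fix a dyadic $\theta$ with $C\theta\le\frac12$. As $r^\kappa$ is summable along
geometric sequences, $E(r)/r+G(r)$ stays bounded by a multiple of its initial
value.
\end{proof}

\begin{lemma}\label{lem:well}
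Let $\gamma<1$ and $Q_r=B_r(x_j)\times[t-r^3,t]$. If $v$ is a solution on
$[t-r^3,t]$, then
$\osc_{Q_\rho}v\le C_\gamma(\rho/r)^\gamma(\osc_{Q_r}v+Sr)$ for $\rho\le r$.
\end{lemma}

\begin{proof}
By iteration, it suffices to find $\theta$ such that
$\osc_{Q_{\theta r}}v\le\theta^\gamma$ whenever $\osc_{Q_r}v\le1$ and $r,Sr$
are small enough. Take a sequence with $r\to0$ and $Sr\to0$. Subtract a
constant from $v$, rescale space by $r$, and use as new time a constant
multiple of $r^{-3}\int|q_j|$.

Uniformly in time, the rescaled velocities approach $q_jx/(2\pi|x|^2)$ away
from the origin. Indeed, any limit is the gradient of a harmonic function, is
bounded by $C/|x|$ and has flux $q_j$. By Proposition \ref{prop:hold} and
\eqref{eq:E}, a subsequence of the solutions converges locally uniformly to a
finite-energy weak solution, across the origin, of
\[
\partial_tv=\dive\big(|x|^{-1}(d_l\,e_\xi\otimes e_\xi
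+d_t\,e_\varphi\otimes e_\varphi)\nabla v\big),
\]
where $(\xi,\varphi)$ are polar coordinates. For $\xi>0$ this reads
$\xi v_t=d_lv_{\xi\xi}+d_t\xi^{-2}v_{\varphi\varphi}$.

The equation is invariant under rotations and time translations. By difference
quotients, all derivatives of $v$ in $t$ and $\varphi$ have locally bounded
energy. As $\mathrm dx/|x|=\mathrm d\xi\,\mathrm d\varphi$, they are bounded
and continuous up to $\xi=0$. So the angular mean of $v$ has a bounded second
derivative in $\xi$. Moreover $n(\xi)=\|v_\varphi\|_{L^2(\mathrm d\varphi)}$
satisfies $n''\ge-C$ and $n(0)=0$, whence $n\le C\xi$. The limit thus has
oscillation at most $C\theta$ on the rescaled $Q_{\theta r}$. Choose $\theta$
with $C\theta<\theta^\gamma$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

\subsection{Regularity of entropy solutions}

\begin{lemma}\label{lem:reg}
Let $c$ be an entropy solution on $[0,T']$, with $\|c_0\|_{C^{\beta_0}}\le M$.
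\begin{enumerate}[\rm(a)]
\item If $A^*_r([0,T'])\le M_0$ for all discs of radius $r\le r_2$, then $c$ is
H\"older continuous, with exponent and norm depending on $M,\beta_0,M_0,r_2$.
It is regular, with bounds depending in addition on $\|c_0\|_{W^{1,a_0}}$.
\item There is $T_0>0$, depending on $c_0$ only through $M$ and $\beta_0$, such
that the hypothesis of {\rm(a)} holds with $M_0=1$ and $r_2=r_0$ if
$T'\le T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) H\"older continuity is case (II) of Proposition \ref{prop:hold}. Combining
\eqref{eq:hold} and Proposition \ref{prop:grad} with $r=\varrho(y)$, we get
\[
|c(x,t)-c(y,t)|\le C|x-y|\big(\varrho(y)^{\beta-1}+L(y)\big)\qquad\text{for all }x .
\]
By Morrey's inequality, $L^{a_1}$ is bounded by a multiple of the maximal
function of $|\nabla c_0|^{a_1}$ for $2<a_1<a_0$, so $L\in L^{a_0}$. For $m$
close to $2$, $\varrho^{\beta-1}$ is bounded in $L^a$ for some $a\in(2,a_0]$.
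Hence the difference quotients of $c(t)$ are bounded in $L^a$.

(b) Fix a centre. Let $r_*$ be the infimum of the radii $r$ such that
$A^*_{r'}([0,T'])\le1$ for all $r'\in[r,r_0]$. Since $A_r\le CT_0r^{-3}$, we may
assume that $r_*<r_0$. Suppose that $r_*>0$. Proposition \ref{prop:hold} gives
$\osc_{B_\rho}c(t)\le C\rho^\beta$ for $\rho>r_*$, and so for $\rho\ge r_*/2$,
with constants independent of $r_*$. By \eqref{eq:star}, $A_r^*\le CT_0$ for
$r\ge r_*/2$. This is a contradiction if $CT_0\le1$.
\end{proof}

Conversely, a regular solution satisfies the hypothesis of (a), by
\eqref{eq:star}. It is therefore H\"older continuous, and it can be restarted
at any time.

\subsection{Stability}
Let $\U$ be generated by a H\"older continuous $c$, and take $d_m>0$ in
\eqref{eq:lin}. Then $V_t$ is the fixed space $V$ with weight
$1/\operatorname{dist}(x,\{x_j\})$. Lions' theorem provides a unique
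variational solution in $L^2(V)\cap H^1(V')$, and it satisfies \eqref{eq:ent}.
Integrating over $\Sigma$ and using convexity,
\begin{equation}\label{eq:max}
\frac{\mathrm d}{\mathrm dt}\int\phi\Psi(v)\le
\sum_jq_j^+\Psi(\hat v_j)-\sum_jq_j^-\Psi(v(x_j)).
\end{equation}
This gives the maximum principle and, when $\hat v_j=0$, shows that
$\int\phi|v|$ does not increase.

Let $\cS(t,s)$ be the solution operator for $\hat v_j=0$. By \eqref{eq:trace},
its adjoint in $L^2(\phi)$ solves the same equation with time reversed and
$(\U,q)$ replaced by $(-\U,-q)$. Section \ref{sec:lin} therefore applies to
both. Define
\[
R(x;s,t)=\begin{cases}
\big(\int_s^tw(x,\sigma)\ud\sigma\big)^{1/2},&x\notin Z,\\[2pt]
\min\big((t-s)^{1/2}|x-x_j|^{-1/2},\,(t-s)^{1/3}\big),&x\in B_{r_0}(x_j).
\end{cases}
\]

\begin{lemma}\label{lem:ker}
Let $a>2$ and $\gamma<1$. There are $\kappa,C$, independent of $d_m$, such that
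if $\|\phi f\|_{W^{-1,a}}\le1$, then $v(t)=\cS(t,s)f$ satisfies
\begin{gather}
|v(x,t)|\le CR(x;s,t)^{\kappa-2},\label{eq:k1}\\
|v(x,t)-v(x_j,t)|\le C|x-x_j|^\gamma(t-s)^{\kappa/3-1}
\qquad\text{for }x\in B_{r_0}(x_j).\label{eq:k2}
\end{gather}
\end{lemma}

\begin{proof}
By density we may take $f$ smooth. Fix $(x,t)$. Let $\varphi\ge0$ be the
adjoint solution whose value at time $t$ is a smooth bump of unit mass in
$B_\eps(x)$. Then $\int\varphi\le C$ and $\varphi\le C\eps^{-2}$. Write
$R(\sigma)=R(x;\sigma,t)$ and
\[
\Delta(y,\sigma)=\eps+|x-y|+R(\sigma),\qquad M=\sup\Delta^2\varphi<\infty .
\]

\emph{Step 1: $M\le C$.}
Let $\theta$ be a small constant, and fix $(y,\sigma)$ with
$\Delta=\Delta(y,\sigma)\ge4\eps/\theta$; at other points $\Delta^2\varphi\le C$.
Take a dyadic $r\in[\theta\Delta/4,\theta\Delta/2]$. We choose an interval $I$
such that $\varphi\le CM\Delta^{-2}$ on $B_r(y)\times I$.

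If $|x-y|\ge\theta\Delta$, take $I=[\sigma,t]$. Then $\varphi(t)=0$ on
$B_r(y)$, so we are in case (II) of Proposition \ref{prop:hold}.

Otherwise $R(\sigma)\ge\Delta/2$, and we take $I=[\sigma,\sigma']$ with
$R(\sigma')=R(\sigma)/2$. By doubling and \eqref{eq:poly},
$A_r(I)\ge\kappa R(\sigma)^2/r^2\ge\kappa\theta^{-2}$. At times that are not
degenerate for $B_r(y)$, \eqref{eq:poly} gives $w_\rho\ge\kappa(\rho/r)w_r$. So,
for small $\theta$,
\begin{equation}\label{eq:old}
A_\rho(I)\ge\kappa(A_r(I)-M_0)>2H\qquad\text{for all }\rho\le r .
\end{equation}
In particular we are in case (I).

In both cases, \eqref{eq:hold} and the bound on the mass give
\[
\varphi(y,\sigma)\le\osc_{B_\rho}\varphi(\sigma)+C\rho^{-2}
\le C\big((\rho/r)^\beta M+(r/\rho)^2\big)\Delta^{-2}.
\]
Choosing $\rho/r$ small yields $M\le M/2+C$.

\emph{Step 2: proof of \eqref{eq:k1}.}
Let $\eps\ll R=R(s)$. Apply Proposition \ref{prop:grad} to $\varphi$ at $(y,s)$
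with the radius $\min(r,\varrho(y))$. In the first case above, $L=0$. In the
second, \eqref{eq:old} shows that the intervals $J_\rho$ lie in $I$ and have age
$2H$, so only Step 3 of that proof is used and $L$ does not enter. Hence
\[
|\nabla\varphi(y,s)|\le C\Delta^{-2}\big(\Delta^{-1}+\varrho(y)^{-1}\big).
\]
Take $m\in(a',2)$. H\"older's inequality gives
$\|\varphi(s)\|_{W^{1,a'}}\le CR^{\kappa-2}$. Duality and $\eps\to0$ give
\eqref{eq:k1}.

\emph{Step 3: proof of \eqref{eq:k2}.}
We may assume that $\gamma\ge1-\kappa/2$. Let $r$ be a small multiple of
$(t-s)^{1/3}$. By \eqref{eq:k1}, $|v|\le Cr^{\kappa-2}$ on $Q_r$. The
left-hand side of \eqref{eq:k2} is then at most
$C(|x-x_j|/r)^\gamma r^{\kappa-2}$. This follows from Lemma \ref{lem:well} if
$|x-x_j|\le r$, and from \eqref{eq:k1} otherwise.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $c_1,c_2$ be regular solutions on $[0,T']$ with the same data, except for
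molecular diffusions $d_1,d_2\in[0,1]$. For $b<\infty$, with $C$ depending on
$b$ and on their $L^\infty(W^{1,a})$ bounds,
\[
\int_0^{T'}\Big(\|\U_1-\U_2\|_{L^b}
+\big\|\min(1,|\U_2|)(c_1-c_2)\big\|_{L^\infty}\Big)\ud t\le C|d_1-d_2| .
\]
\end{proposition}

\begin{proof}
Let $z=c_1-c_2$ and $e(t)=\|\U_1-\U_2\|_{L^b}$. We may assume that
$1/\tilde a:=1/a+1/b<1/2$. Fix $\gamma\in(1-2/b,1)$.

\emph{Step 1: the pressure equation.}
Let $m=1-\mu(c_1)/\mu(c_2)$, which is $z$ times a Lipschitz function of
$(c_1,c_2)$. Let $\bar m=\sum_jm(x_j)\chi_j$, where the cutoffs $\chi_j$ have
disjoint supports and equal $1$ on $B_{r_0}(x_j)$. Then
\[
\U_1-\U_2=-\frac K{\mu(c_1)}\big(\nabla(p_1-p_2+\bar mp_2)+f\big),\qquad
f=(m-\bar m)\nabla p_2-p_2\nabla\bar m .
\]
This field is divergence-free. The $L^b$ estimate for elliptic equations with
H\"older coefficients gives $e\le C\|f\|_{L^b}$.

Outside $Z$ we have $|f|\le C|\U_2||z|+C\sum_j|z(x_j)|$. By Lemma
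\ref{lem:well}, $|c_i-c_i(x_j)|\le C|x-x_j|^\gamma t^{-1/3}$. So in
$B_{r_0}(x_j)$,
\[
|f|\le C\frac{|z-z(x_j)|}{|x-x_j|}+C|x-x_j|^{\gamma-1}t^{-1/3}|z(x_j)| .
\]
As $|x-x_j|^{\gamma-1}\in L^b$, we already know that $e\le Ct^{-1/3}$ is
integrable.

\emph{Step 2: the concentration equation.}
Let $w$ and $\cS$ be associated with $\U_2$ and the molecular diffusion
$d_2+\delta$, where $0<\delta\le1$. We have $c_i\in L^2(V)\cap H^1(V')$, by
regularity outside $Z$ and by the energy bound in $Z$. The function $z$ solves
\eqref{eq:lin} with $\hat v_j=0$, zero initial value and an additional source
$\dive g_1+g_2$, where
\[
|g_1|+|g_2|\le C(|\U_1-\U_2|+d)(|\nabla c_1|+|\nabla c_2|),\qquad
d=|d_1-d_2|+\delta .
\]
This source has norm at most $C(e+d)$ in $W^{-1,\tilde a}$. Pairing $z$ with the
adjoint solutions gives Duhamel's formula. By Lemma \ref{lem:ker} and Step 1,
\begin{gather}
e(t)+\|\min(1,|\U_2|)z(t)\|_{L^\infty}\le C\int_0^t\cK(t,s)\big(e(s)+d\big)\ud s,
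\label{eq:volt}\\
\cK(t,s)=(t-s)^{\kappa/3-1}+\sup_{x\notin Z}w(x,t)R(x;s,t)^{\kappa-2}.\notag
\end{gather}

\emph{Step 3: conclusion.}
For $x\notin Z$ and $t\le s+h$ we have $R^2\le Ch$, so
\[
R^{\kappa-2}\le C\sum_{2^{-n}\le Ch}\frac{2^{-n\kappa/2}}{2^{-n}+R^2}.
\]
Lemma \ref{lem:log} then gives $\int_s^{s+h}\cK(t,s)\ud t\le Ch^{\kappa/3}$,
uniformly in $s$ and $\delta$. Multiply \eqref{eq:volt} by $\exp(-\Lambda t)$
and integrate. For large $\Lambda$ the term in $e$ on the right is absorbed.
Let $\delta\to0$.
\end{proof}

\subsection{Existence, uniqueness and continuation}\label{ssec:exist}
We first record a compactness property. Let $c_n$ be regular solutions that are
bounded in a H\"older space, with $q_n\to q$ in $\cQ$ and convergent molecular
diffusions. By \eqref{eq:star}, Lemma \ref{lem:reg} and \eqref{eq:E}, they are
bounded in $L^\infty(W^{1,a})\cap L^2(V)$. Along a subsequence they converge
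uniformly, and weakly in $L^2(V)$. The velocities converge almost everywhere
and are dominated by $C/\operatorname{dist}(x,\{x_j\})$. Hence \eqref{eq:ent}
passes to the limit, the dissipation by lower semicontinuity, and the limit is
a regular solution.

\emph{Proof of {\rm(i)}.}
Let $d_m>0$. Case (II) of Proposition \ref{prop:hold}, with $M_0=1$, $r=r_0$,
$S\le1$ and the initial value $c_0$, provides a bound
$\osc_{B_\rho}v(t)\le M'\rho^\beta$ for solutions with values in $[0,1]$. Let
$\mathcal C$ be the closed convex set of even continuous functions
$c:\Sigma\times[0,T_0]\to[0,1]$ satisfying this bound. Map $c\in\mathcal C$ to
the solution $v$ of \eqref{eq:lin} with the velocity of $c$, $\hat v_j=\hat c_j$
and $v(0)=c_0$.

By \eqref{eq:max}, $0\le v\le1$. For small $T_0$, \eqref{eq:star} gives
$A^*_r\le1$. Also $A_r\le CT_0r^{-3}<H$ whenever $M'r^\beta>\eps_0$. So
Proposition \ref{prop:hold} applies: the map sends $\mathcal C$ into an
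equicontinuous subset of itself. It is continuous, by dominated convergence of
the velocities and uniqueness for the linear problem. Schauder's theorem gives
a fixed point, which is regular by Lemma \ref{lem:reg}.

The time $T_0$ and the H\"older bound depend on $c_0$ only through a H\"older
norm, and do not depend on $d_m$. The case $d_m=0$ follows by compactness.

Now let $c$ be regular on $[0,T']$, and let $\tilde c$ be an entropy solution.
Let $s$ be the largest time up to which they agree. If $s<T'$, Lemma
\ref{lem:reg}, started at $s$, shows that $\tilde c$ is regular slightly beyond
$s$. Proposition \ref{prop:stab} gives $\tilde c=c$ there, because $\U$
vanishes at only finitely many points at each time. Hence $s=T'$.

\emph{Proof of {\rm(ii)}.}
Suppose that $\sep\ge3r_2>0$ almost everywhere on some interval $(s,T^*)$. Then
$A_r^*=0$ there for $r\le r_2$. By Lemma \ref{lem:reg}(a), $c(t)$ stays bounded
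in a H\"older space as $t\uparrow T^*$. The existence time in (i) is then
uniform, so the solution extends beyond $T^*$, or to $[0,T]$ if $T^*=T$.

\subsection{Passing to the limit in the data}
Let $c$ be regular on $[0,T']$ for $(q,d_m)$, and let $c_n$ be the maximal
regular solutions for $(q_n,d_n)\to(q,d_m)$. Set
\[
\mathcal D(f)=\int_0^{r_0}\sup_x\osc_{B_\rho(x)}f\,\frac{\mathrm d\rho}\rho,
\qquad M=1+\sup_{t\le T'}\mathcal D(c(t)).
\]
Let $t_n\le T'$ be the supremum of the times up to which $c_n$ exists and
satisfies $\mathcal D(c_n)\le M$. By \eqref{eq:star} and Lemma
\ref{lem:reg}(a), the $c_n$ are uniformly H\"older continuous up to $t_n$. By
(i) they remain so up to $t_n'=\min(T',t_n+h)$, for a fixed $h>0$.

Compactness and uniqueness give $\sup_{t\le t_n'}\|c_n(t)-c(t)\|_{L^\infty}\to0$.
By interpolation, $\sup_{t\le t'_n}\mathcal D(c_n(t)-c(t))\to0$. For large $n$
this forces $t_n=t_n'=T'$. Thus $c_n$ is regular on $[0,T']$, with uniform
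bounds, and converges uniformly to $c$. This proves the openness in (iii).
With Proposition \ref{prop:stab}, it proves (iv).

\subsection{Density of the regular schedules}
Let $\mathbf e=(1,-1,0,\dots,0)\in\RR^N$. The next lemma is proved in Appendix
\ref{app:B}. It is essential that $r_2$ does not depend on any modulus of
continuity of $c$.

\begin{lemma}\label{lem:split}
Let $0<2\eps<q_*\le q^*$. There is $r_2>0$ such that, for every H\"older
continuous $c:\overline\Omega\to[0,1]$ and every $q\in\RR^N$ with $\sum q_j=0$
and $q_*\le|q_j|\le q^*$,
\[
\sep(c,q+s\mathbf e)\ge r_2\qquad\text{for some }s\in[0,\eps].
\]
If $N=2$, one can take $s=0$.
\end{lemma}

For $N=2$, part (iii) now follows from (ii). In general, fix $q\in\cQ$ and a
small $\eps$. We construct a schedule $\tilde q=q+s(t)\mathbf e$, with
$0\le s\le\eps$, whose solution satisfies $\sep\ge r_2/2$ almost everywhere on
$(0,T)$.

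Suppose that this has been done on $[0,t_k]$. By Lemma \ref{lem:reg}(a),
$c(t_k)$ has a H\"older bound that depends on $r_2$ but not on $k$. For
$t>t_k$, let $s(t)$ be the least $s\in[0,\eps]$ with
$\sep(c(t_k),q(t)+s\mathbf e)\ge r_2$. The function $\sep$ is continuous for
uniform convergence of $c$ (Appendix \ref{app:A}), so $s$ is measurable.

By (i), the solution continues for a fixed time, with a fixed H\"older bound.
As $\sep$ is uniformly continuous on compact sets, we have
$\sep(c(t),\tilde q(t))\ge r_2/2$ on $(t_k,t_k+h)$, with $h$ independent of
$k$. We reach $T$ in finitely many steps. This completes the proof of Theorem
\ref{th:main}.\qed

\appendix

\section{Properties of the Darcy velocity}\label{app:A}

We use the following standard facts \cite[Chapters 3 and 5]{aim}. Normalised
quasiconformal maps of bounded distortion form a compact and uniformly
quasisymmetric family. With $\ell_r=\diam\Theta(B_r(x))$, they satisfy
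\[
\fint_{B_r}|D\Theta|\simeq\Big(\fint_{B_r}|D\Theta|^2\Big)^{1/2}\simeq\ell_r/r .
\]
Passing to the limit in $F=h\circ\Theta$ also gives Hurwitz's theorem for
quasiregular maps of bounded distortion: if they converge locally uniformly to
a nonconstant map, their critical points converge with multiplicities.

\begin{proof}[Proof of Lemma \ref{lem:weight}]
\emph{Step 1: factorisation.}
Away from the wells the potentials form a normal family, up to constants. Their
limits are nonconstant because their periods do not vanish. So the functions
$h'$ range over a compact family of nonzero meromorphic functions, with
residues bounded away from zero. It follows that stagnation points stay away
from the wells, that $\sep$ is continuous, and that
\[
|\U|\simeq|D\Theta|\prod_i|\Theta-\Theta(z_i)|\Big/\prod_j|\Theta-\Theta(x_j)|,
\]
with products over the points in the chart. We deduce that
\begin{equation}\label{eq:avg}
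\fint_B|\U|\simeq\Big(\fint_B|\U|^{3/2}\Big)^{2/3}\simeq
\frac{\ell_r}r\prod_i\ell_{r+|x-z_i|}\Big/\prod_j\ell_{r+|x-x_j|}.
\end{equation}
For the lower bound, use a subdisc of comparable radius that stays away from
all these points. The upper bound is immediate if $2B$ contains no well. If it
contains one, sum over dyadic annuli around the well; the quadratic mean of
$|\U|$ on the annulus of radius $\rho$ is comparable to $1/\rho$.

\emph{Step 2: proof of {\rm(a)} and {\rm(b)}.}
By \eqref{eq:avg}, $w$ is doubling, satisfies a reverse H\"older inequality and
has $w_r\le C/r$. So it is an $A_\infty$ weight, which is (a).

The Sobolev inequality $W^{1,1}\subset L^2$ on a disc containing $\Theta(B)$
gives, for some constant $l$,
\[
\int_B|f-l||D\Theta|\le Cr\Big(\int_B|f-l|^2\det D\Theta\Big)^{1/2}
\le Cr\int_{CB}|\nabla f||D\Theta| .
\]
Hence the weight $|\U|$ satisfies a weak Poincar\'e inequality on discs that are
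far, relative to their radius, from the $z_i$ and $x_j$. A disc with boundedly
many points removed is a John domain, with a uniform constant. For a doubling
measure, weak Poincar\'e inequalities on the interior balls of a John domain
imply a Sobolev--Poincar\'e inequality on the domain \cite[Section 9]{hk00}.

This proves \eqref{eq:poin} for the weight $|\U|$, since the $A_\infty$ property
allows the weighted mean to be replaced by $f_B$. Adding the unweighted
inequality gives it for $w$. Apply it on $2B$, with H\"older's inequality and
\eqref{eq:Ainf}, to obtain \eqref{eq:FK}.

\emph{Step 3: proof of {\rm(c)}.}
By \eqref{eq:avg}, the ratio of the means of $|\U|$ on $B_{\vartheta r}$ and
$B_r$ is at least $\kappa\vartheta^{-1}(\ell_{\vartheta r}/\ell_r)^2$. If
$\Theta$ is conformal on $B$, Koebe's theorem gives
$\ell_{\vartheta r}\ge2\kappa\vartheta\ell_r$. Fix $\vartheta$ with
$\kappa^3\vartheta\ge\vartheta^{3/2}$.

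We may assume that $l\in[0,1]$ and take $\bar\lambda=K(x)/\mu(l)$. By
\eqref{eq:belt}, the Beltrami coefficient of $\Theta$ has mean modulus at most
$C(\eps_0+r_0)$ on $B$. By compactness,
$\ell_{\vartheta r}\ge\kappa\vartheta\ell_r$ if $\eps_0$ and $r_0$ are small.

\emph{Step 4: proof of {\rm(d)}.}
Take $\bar\lambda=K(x)/\mu(\fint_Bc)$. For $\rho\ge r$, the Beltrami coefficient
$\nu$ is at most $C(\osc_{B_\rho}c+\rho)$ on $B_\rho$. The moduli of the annulus
$B_{r_0}\setminus B_\rho$ and of its image differ by at most
$C\int|\nu(y)||y-x|^{-2}\ud y$, the integral being over the annulus
\cite[Section V.6]{lv}. So $\ell_\rho\simeq\rho$ for $\rho\ge r$, and
\eqref{eq:avg} becomes \eqref{eq:poly}.
\end{proof}

The following argument is an $L^1$ version of the elliptical potential lemma
from the theory of linear bandits \cite{aps11}.

\begin{proof}[Proof of Lemma \ref{lem:log}]
In each chart, $w\simeq d_m+|P_t(x)|$ on $E$, where $P_t$ is a polynomial of
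bounded degree with bounded coefficients. Let $\mathbf a(t)\in\CC^n$ consist of
$d_m$ and these coefficients. Then $w(x,t)$ is comparable to a sum of two terms
$|\xi\cdot\mathbf a(t)|$, with $\xi$ bounded and independent of $t$. Define
\[
N_t(\xi)=\delta|\xi|+\int_s^t|\xi\cdot\mathbf a(\sigma)|\ud\sigma,\qquad
W(t)=\int_{\CC^n}e^{-N_t(\xi)}\ud\xi .
\]
If $N_t(\xi_0)\le1$, the triangle inequality and a translation give
\[
|\xi_0\cdot\mathbf a|\,W\le\int\big(|\xi\cdot\mathbf a|
+|(\xi+\xi_0)\cdot\mathbf a|\big)e^{-N_t(\xi)}\ud\xi\le-(1+e)W' .
\]
Thus $\sup_\xi|\xi\cdot\mathbf a(t)|/N_t(\xi)\le-4(\log W)'$. Integrate, using
$W(s)=C\delta^{-2n}$ and $W(s')\ge\kappa(1+\delta)^{-2n}$.
\end{proof}

\section{Splitting of stagnation points}\label{app:B}

We regard a constant map as having a critical point of infinite multiplicity
everywhere.

\begin{lemma}\label{lem:pencil}
Let $\mathcal F$ be a finite-dimensional real vector space of quasiregular maps
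near $z$, of bounded distortion. Let $F,G\in\mathcal F$ and $m\ge1$. If the
critical multiplicity of $G$ at $z$ is less than $m$, then that of $F+sG$ is at
least $m$ for at most one $s\in\RR$. In particular, the elements of
$\mathcal F$ that are critical at $z$ form a subspace.
\end{lemma}

\begin{proof}
Compactness of the unit sphere of $\mathcal F$ modulo constants, and the
factorisation, give $\osc_{B_{2r}}F\le C\osc_{B_r}F$ for all $F\in\mathcal F$
and small $r$, with discs centred at $z$. By rescaling and Hurwitz's theorem,
there is therefore $\theta>0$ with the following property. If
$F_1\in\mathcal F$ has $m$ critical points in $B_r$ and $F_2\in\mathcal F$
satisfies $\osc_{B_{2r}}F_2\le2\theta\osc_{B_{2r}}F_1$, then $F_1+F_2$ has $m$
critical points in $B_{2r}$.

Let $X(r)$ be the set of $s$ for which $F+sG$ has at least $m$ critical points
in $B_r$. It is bounded for small $r$, because $(F+sG)/s\to G$ as
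$|s|\to\infty$. Take $s_1,s_2\in X(r)$, labelled so that $F+s_2G$ has the larger
oscillation on $B_{2r}$. Then
$\osc_{B_{2r}}(s_2-s_1)G\le2\osc_{B_{2r}}(F+s_2G)$, and so
$s_2+\theta(s_2-s_1)\in X(2r)$. Hence $\diam X(2r)\ge(1+\theta)\diam X(r)$,
which forces $\diam X(r)\to0$ as $r\to0$.

For the last assertion, take $m=1$ and let $G$ be the difference of two
critical maps.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Suppose that $\sup_{s\in[0,\eps]}\sep(c_n,q_n+s\mathbf e)\to0$. Take
$\bar\lambda=1$, and let $F_n$ and $F_n^*$ be the potentials for $q_n$ and
$\mathbf e$, with pressures $p_n$ and $p_n^*$. Along a subsequence they converge
to $F$ and $F^*$. By Hurwitz's theorem, $F+sF^*$ has a multiple critical point
away from the wells for every $s\in[0,\eps]$. We show that only countably many
$s$ can have this property.

\emph{Step 1: critical points of $F^*$.}
The map $F^*$ has four poles and $2(g+1)$ critical points. Its imaginary part
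is constant along each of the $g+1$ components of $\partial\Omega$. So it is not
locally injective where its real part is largest or smallest on such a
component. This accounts for $2(g+1)$ distinct critical points, which are
therefore all simple. As $q$ is a multiple of $\mathbf e$ when $N=2$, that case
is settled.

In general, Lemma \ref{lem:pencil} with $m=2$ shows that each of these points
is a multiple critical point of $F+sF^*$ for at most one $s$.

\emph{Step 2: a gradient map.}
Let $z_0$ be neither a well nor a critical point of $F^*$. On a small disc about
$z_0$, solve $\dive(K\mu(c_n)^{-1}\nabla g_n)=0$ with a nonzero linear function
as boundary datum. This datum has a single maximum and a single minimum on the
circle, so $g_n$ has no interior critical point \cite{am94,an01}. The limits of
the associated potentials form a plane of maps, whose nonzero elements are not
critical at $z_0$.

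By Lemma \ref{lem:pencil}, we can choose one of them, $G$, such that no
nontrivial combination of $F^*$ and $G$ is critical at $z_0$. By Hurwitz's
theorem this remains true in a disc $U\ni z_0$, and $\nabla p_n^*,\nabla g_n$
are linearly independent in $U$ for large $n$. Define the continuous map
$\zeta_n:U\to\RR^2$ by
\[
\nabla p_n+\zeta_n^1\nabla p_n^*+\zeta_n^2\nabla g_n=0 .
\]
If $z_n\to z\in U$, then $\zeta_n(z_n)$ is bounded, and each of its limits
$\zeta$ makes $F+\zeta^1F^*+\zeta^2G$ critical at $z$. By Lemma
\ref{lem:pencil} there is only one such $\zeta=\zeta(z)$. So $\zeta_n\to\zeta$
locally uniformly.

\emph{Step 3: conclusion.}
If some $F+\zeta^1F^*+\zeta^2G$ is constant, then $\zeta$ is constant and $U$
accounts for at most one $s$. Otherwise $\zeta$ has discrete fibres, and it is
open by Hurwitz's theorem. By Sto\"ilow's theorem \cite{st38}, it is a
holomorphic function composed with a homeomorphism. So its local degree is
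$\pm1$ outside a countable set.

For H\"older coefficients, the gradient has index $-m$ at a critical point of
multiplicity $m$. Indeed, as in \eqref{eq:poly}, its modulus is comparable to
the $m$th power of the distance, so the blow-up limits of the solution are
homogeneous harmonic polynomials of degree $m+1$. For fixed $\xi\in\RR^2$, the
gradient of $p_n+\xi^1p_n^*+\xi^2g_n$ is a continuous invertible matrix times
$\xi-\zeta_n$. Hence the degree of $\zeta_n$ over $\xi$ counts, up to sign, the
critical points of this function.

In the limit, the critical multiplicity of $F+\zeta^1(z)F^*+\zeta^2(z)G$ at $z$
is the absolute value of the local degree of $\zeta$. So $U$ accounts for
countably many $s$, and countably many such discs cover the remaining points.
This is the required contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{aps11} Y.~Abbasi-Yadkori, D.~P\'al and C.~Szepesv\'ari. Improved
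algorithms for linear stochastic bandits. \emph{Adv. Neural Inf. Process.
Syst.}, 24, 2011.
\bibitem{am94} G.~Alessandrini and R.~Magnanini. Elliptic equations in
divergence form, geometric critical points of solutions, and Stekloff
eigenfunctions. \emph{SIAM J. Math. Anal.}, 25:1259--1268, 1994.
\bibitem{an01} G.~Alessandrini and V.~Nesi. Univalent $\sigma$-harmonic
mappings. \emph{Arch. Ration. Mech. Anal.}, 158:155--171, 2001.
\bibitem{az04} Y.~Amirat and A.~Ziani. Asymptotic behavior of the solutions of
an elliptic-parabolic system arising in flow in porous media. \emph{Z. Anal.
Anwendungen}, 23:335--351, 2004.
\bibitem{aim} K.~Astala, T.~Iwaniec and G.~Martin. \emph{Elliptic Partial
Differential Equations and Quasiconformal Mappings in the Plane}. Princeton
University Press, 2009.
\bibitem{ce99} Z.~Chen and R.~Ewing. Mathematical analysis for reservoir
models. \emph{SIAM J. Math. Anal.}, 30:431--453, 1999.
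\bibitem{cs84} F.~Chiarenza and R.~Serapioni. A Harnack inequality for
degenerate parabolic equations. \emph{Comm. Partial Differential Equations},
9:719--749, 1984.
\bibitem{di93} E.~DiBenedetto. \emph{Degenerate Parabolic Equations}. Springer,
1993.
\bibitem{dt14} J.~Droniou and K.S.~Talbot. On a miscible displacement model in
porous media flow with measure data. \emph{SIAM J. Math. Anal.},
46:3158--3175, 2014.
\bibitem{dt18} J.~Droniou and K.S.~Talbot. Analysis of miscible displacement
through porous media with vanishing molecular diffusion and singular wells.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1--25, 2018.
\bibitem{fg00} P.~Fabrie and T.~Gallou\"et. Modelling wells in porous media
flow. \emph{Math. Models Methods Appl. Sci.}, 10:673--709, 2000.
\bibitem{fe95} X.~Feng. On existence and uniqueness results for a coupled
system modeling miscible displacement in porous media. \emph{J. Math. Anal.
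Appl.}, 194:883--910, 1995.
\bibitem{gw91} C.E.~Guti\'errez and R.L.~Wheeden. Harnack's inequality for
degenerate parabolic equations. \emph{Comm. Partial Differential Equations},
16:745--770, 1991.
\bibitem{hk00} P.~Haj\l asz and P.~Koskela. Sobolev met Poincar\'e. \emph{Mem.
Amer. Math. Soc.}, 145(688), 2000.
\bibitem{hkm} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio. \emph{Nonlinear
Potential Theory of Degenerate Elliptic Equations}. Dover, 2006.
\bibitem{hk95} J.~Heinonen and P.~Koskela. Weighted Sobolev and Poincar\'e
inequalities and quasiregular mappings of polynomial type. \emph{Math. Scand.},
77:251--271, 1995.
\bibitem{lv} O.~Lehto and K.I.~Virtanen. \emph{Quasiconformal Mappings in the
Plane}. Springer, second edition, 1973.
\bibitem{pe66} D.W.~Peaceman. Improved treatment of dispersion in numerical
calculation of multidimensional miscible displacement. \emph{Soc. Pet. Eng.
J.}, 6:213--216, 1966.
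\bibitem{st38} S.~Sto\"ilow. \emph{Le\c cons sur les principes topologiques de
la th\'eorie des fonctions analytiques}. Gauthier-Villars, 1938.
\bibitem{xu19} X.~Xu. Global existence of strong solutions to a groundwater
flow problem. arXiv:1912.03793.
\bibitem{xu22} X.~Xu. Partial regularity for an elliptic-parabolic system
modeling miscible fluid flows in porous media. arXiv:2205.12817.
\end{thebibliography}

\end{document}
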